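\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFr}{HF_{\mathrm{red}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Null-homotopic knots and the width of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced Heegaard Floer homology of a rational homology sphere
vanishes outside a bounded range of gradings. We deduce that zero
surgery remembers the genus and the fiberedness of every
null-homotopic knot of large enough genus. In each rational homology
sphere this proves a conjecture of Ni, containing questions of
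Boileau and Gabai, for all but finitely many genera. In the
Brieskorn spheres $\Sigma(2,3,6n\pm1)$ it proves the conjecture for
all knots.
\end{abstract}

\section{Introduction}

Knot Floer homology \cite{OSzKnot,Ras} detects the genus and the
fiberedness of a knot, and Heegaard Floer homology \cite{OSzAnn} does
the same for the zero surgery. The two theories differ by terms that
come from the ambient manifold. Ni \cite{NiSphere} noticed that, with
twisted coefficients, these terms are zero when the ambient manifold
contains a non-separating sphere. In that case the topmost terms of
the two theories agree.

We apply this idea one Maslov grading at a time. The reduced Floer
homology of a rational homology sphere need not be zero, but it is
zero in all except finitely many gradings. So the topmost terms can
disagree only in a short interval of gradings. For a knot of large
genus, we will see that this leaves only one geometric reason for a
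disagreement, and that this reason is visible in the fundamental
group.

Let $K$ be a null-homologous knot of genus $g$ in a rational homology
sphere $Y$, and let $F$ be a Seifert surface of genus $g$. Write
$Y_0(K)$ for the zero surgery, and $\widehat F\subset Y_0(K)$ for the
capped-off surface. In this setting the definition in
\cite{NiSphere,NiG} reads as follows.

\begin{defn}
The knot $K$ has {\it Property G} if it satisfies two conditions:

\noindent(G1) $\widehat F$ is Thurston norm minimizing, and its
homology class is not represented by a sphere when $g>0$;

\noindent(G2) $Y_0(K)$ fibers over the circle only if $K$ is fibered.
\end{defn}

Gabai \cite{G3} proved that knots in $S^3$ have Property G. In other
manifolds it can fail, for example for the knot in the boundary of a
Mazur manifold whose zero surgery is $S^1\times S^2$. The following
is \cite[Conjecture~1.9]{NiG}, stated there for all closed oriented
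$3$--manifolds.

\begin{conj*}[Ni]
Every null-homotopic knot has Property G.
\end{conj*}

As explained in \cite{NiG}, the part concerning (G2) is the corrected
form of a conjecture of Boileau \cite[Problem~1.80]{Kirby}, and the
part concerning (G1) is a question of Gabai. Property G is known for
knots in $L$--spaces \cite{NiFibred,AiNi}, and for knots with
irreducible complement in manifolds with a non-separating sphere
\cite{NiSphere}. In \cite{NiG} it is obtained for knots in torus
bundles and in $\Sigma(2,3,7)$, and for knots whose $4$--genus in a
definite blow-up of $Y\times I$ is less than their genus. Extending
work of Hom and Lidman \cite{HL}, Ni \cite{NiR} proved that
null-homotopic knots have Property R, and deduced the conjecture for
knots of genus one.

To state our results we need one more definition. All Floer homology
groups have coefficients in $\mathbb Z/2\mathbb Z$.

\begin{defn}
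The {\it width} $w(Y)$ is the least $w\ge0$ such that, for each
$\mathfrak s\in\mathrm{Spin}^c(Y)$, the group $\HFr(Y,\mathfrak s)$
is supported in an interval of gradings of length $w$.
\end{defn}

\begin{thm}\label{thm:Main}
Let $K$ be a null-homotopic knot of genus $g$ in a rational homology
sphere $Y$. If $2g-2>w(Y)$, then $K$ has Property G.
\end{thm}

The bound does not depend on the knot. Together with the genus one
case, it gives the whole conjecture in manifolds of small width.

\begin{cor}\label{cor:Thin}
If $w(Y)\le1$, then every null-homotopic knot in $Y$ has Property G.
\end{cor}

The manifolds $\Sigma(2,3,6n\pm1)$ have width zero, although the
dimension of their reduced Floer homology is unbounded
\cite[Section~8]{OSzAbs}. The hypothesis on the knot cannot be
dropped here, since $\Sigma(2,3,13)$ bounds a Mazur manifold
\cite{AK}.

Theorem~\ref{thm:Main} follows from a statement about all
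null-homologous knots.

\begin{thm}\label{thm:Inj}
Let $K$ be a null-homologous knot of genus $g$ in a rational homology
sphere $Y$, with $Y-K$ irreducible and $2g-2>w(Y)$. If $K$ does not
have Property G, then $\pi_1(F)\to\pi_1(Y)$ is injective for every
Seifert surface $F$ of genus $g$.
\end{thm}

We do not prove the conjecture in full. Our argument says nothing
when $2\le g\le w(Y)/2+1$, or when $b_1(Y)>0$.

Here is an outline. If Property G fails, we decompose the complement
of $F$ and, apart from some special cases, reach a solid torus with
four longitudinal sutures. Its core is a band sum of $q$ parallel
copies of $K$. Two contact structures on the solid torus give classes
in the topmost term of knot Floer homology whose gradings differ by
$q(2g-2)+1$. The vanishing described above forces $q=1$, and then an
Euler characteristic count shows that $F$ is $\pi_1$--injective.

Several ingredients are borrowed. Decomposing along surfaces that
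meet the dual knot coherently is the method of Gabai \cite{G3} and
Scharlemann \cite{Sch}. Our count uses Scharlemann's index, which
Lackenby \cite{La1} applied to singular surfaces; inequalities of the
same form for embedded surfaces appear in \cite{Ta}. The case $q=1$
resembles the cusped solid tori of Delman and Roberts \cite{DR}. The
use of two extremal decompositions for (G2) goes back to Ghiggini
\cite{Gh} and Ni \cite{NiFibred}, and we take it in the form due to
Juh\'asz \cite{J2}.

Section~2 reviews sutured manifolds and their invariants. Section~3
contains the two computations of gradings, and Section~4 contains the
count. We treat (G1) in Section~5. In Section~6 we treat (G2) and
finish the proofs.

\section{Preliminaries on sutured manifolds}

We use the terminology of \cite{G1,J2}. Our sutured manifolds
$(N,\gamma)$ have no toral sutures, and we call the annuli in
$\gamma$ the sutures. We write $R=R_+\cup R_-$ for the rest of the
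boundary, and often omit $\gamma$. The result of decomposing $N$
along a surface is denoted by $N'$.

In this section, unless we say otherwise, $N$ is connected, taut and
balanced, and $H_2(N)=0$. In particular $\partial N$ is connected.

\subsection{Surface decompositions}

A decomposing surface $S$ is {\it conditioned} if it has no closed
components, its arcs of intersection with each suture are all
oriented alike, and no nonempty collection of closed curves of
$\partial S\cap R$ is zero in $H_1(R,\partial R)$.

\begin{thm}{\bf\cite[Theorems~2.6 and 3.6]{Sch}}\label{thm:Sch}
{\rm(a)} Every nonzero class in $H^1(N)$ is dual to a conditioned
surface for which $N'$ is taut.

{\rm(b)} Let $N$ be any connected sutured manifold with $R_+$ and
$R_-$ nonempty. Decompose it along a surface $S$ such that no curve
of $\partial S$ bounds a disk in $R$. If $N'$ is taut, then $N$ is
taut and $S$ is incompressible.
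\end{thm}

In (a), closed components are null-homologous and can be discarded.
In (b), $S$ may have closed components, and disk components with
boundary in $R$; see also \cite{La2}.

Horizontal surfaces, product disks and incompressible product annuli
always give taut decompositions of $N$. Call a product annulus {\it
essential} if it is incompressible and not parallel to a suture. Let
$a(N)$ be the largest number of disjoint, pairwise non-parallel
essential product annuli. This number is finite
\cite[Section~2]{J2}, and it is smaller for each component of the
decomposition along an essential product annulus. One says that $N$
is {\it reduced} if $a(N)=0$, and {\it horizontally prime} if every
horizontal surface is parallel to $R_+$ or $R_-$. Call a product
annulus {\it bad} if it cuts off a piece of $N$ containing no suture
of $N$.

A decomposing surface is {\it good} if it has no closed components
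and each of its boundary curves meets both $R_+$ and $R_-$. After a
taut decomposition along a good surface, every component of $N'$
again satisfies our standing assumptions. Indeed, a closed surface in
$N'$ bounds a region in the interior of $N$, and $S$ cannot enter
this region.

\begin{lem}\label{lem:Good}
Let $S$ be a conditioned surface, a horizontal surface, or a suitably
oriented incompressible product annulus that is not bad. Then $S$ can
be isotoped to a good surface without changing $N'$.
\end{lem}
\begin{proof}
We use the finger moves of \cite[Lemma~4.5]{J1}. Dragging an arc of
$\partial S\cap R_+$ across a suture does not change $N'$, provided
the finger points to the negative side of $S$. In $R_-$ it must point
to the positive side. So it suffices to join each closed curve of
$\partial S\cap R_+$ to $\partial R_+$ by a path that leaves it on
the negative side and crosses other curves only in the negative
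direction, and to do the opposite in $R_-$. Circles of
$\partial S\cap\gamma$, once pushed into $R_+$, have their negative
sides toward the suture and cause no difficulty.

If such a path does not exist, the regions that can be reached in
this way form a subsurface disjoint from $\partial R$. Its oriented
boundary is, up to an overall sign, a collection of curves of
$\partial S$. This is impossible if $S$ is conditioned. For a product
annulus, both orientations fail only if its two boundary curves bound
subsurfaces of $R$ on the same side. Then the annulus is bad, because
$H_2(N)=0$.
\end{proof}

\subsection{Sutured Floer homology}

A nowhere zero vector field on $N$ is {\it standard} on the boundary
if it points in along $R_-$, points out along $R_+$, and is tangent
to the sutures, crossing them from $R_-$ to $R_+$. Such vector fields
represent the Spin$^c$ structures of $N$, which form an affine space
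over $H_1(N)$. A Spin$^c$ structure is {\it outer} for $S$ if some
representative is nowhere the negative normal of $S$. The finger
moves above do not affect this condition.

\begin{thm}{\bf\cite{J1,J2}}\label{thm:Juhasz}
{\rm(a)} $SFH(N)\ne0$, and $\dim SFH(N)=1$ if and only if $N$ is a
product.

{\rm(b)} If $S$ is good, then $SFH(N')$ is the summand of $SFH(N)$ in
the outer Spin$^c$ structures. If $N'$ is taut, the outer points of
the support of $SFH(N)$ are those where the class in $H^1(N)$ dual to
$S$ attains its minimum.

{\rm(c)} If $N$ is reduced, horizontally prime and not a product,
then the convex hull of the support has dimension $b_1(N)$.
\end{thm}

\subsection{Contact invariants}

A contact structure $\xi$ on $(N,\gamma)$ will always have convex
boundary, divided by the cores of the sutures. It has an invariant
$EH(\xi)$ in $SFH(-N,-\gamma)$, which we abbreviate to $SFH(-N)$.

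\begin{thm}{\bf\cite[Section~6]{HKM1}, \cite[Theorem~1.3 and
Section~6]{HKM2}}\label{thm:HKM}
Let $S$ be good. Gluing along $S$ with a boundary-parallel dividing
set extends each contact structure $\xi'$ on $N'$ to a contact
structure $\xi$ on $N$, which is independent of $\xi'$ outside $N'$.
The gluing map $SFH(-N')\to SFH(-N)$ is injective and sends
$EH(\xi')$ to $EH(\xi)$.
\end{thm}

Applied to a sutured hierarchy, this shows that $N$ has a contact
structure with nonzero invariant.

The gluing can also be done with contact forms; see \cite{CH} and
\cite[Section~4.3]{CGHH}. A Reeb field on $N'$ that is standard on
the boundary then extends to such a Reeb field on $N$, positively
transverse to $S$. (A surface transverse to a Reeb field has
boundary-parallel dividing set, so the two gluings agree.) Undoing
the finger moves of Lemma~\ref{lem:Good} drags this vector field
along. So, after a homotopy supported outside $N'$, it is positively
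transverse to the original surface as well.

From now on $K\subset Y$ is a null-homologous knot of genus $g\ge2$
in a rational homology sphere, with irreducible exterior $E$. We fix
a Seifert surface $F$ of genus $g$, and let $(M,\gamma)$ be $E$ cut
open along $F$. It satisfies our standing assumptions. Put
$$d=2g-2.$$

\begin{prop}\label{prop:LOSS}
Each contact structure $\xi$ on $M$ extends to a contact structure
$\bar\xi$ on $Y$, independent of $\xi$ outside $M$. For some
orientation of $K$ and some choice of sign, there is an injection
$$\iota\co SFH(-M)\to\HFK(-Y,K,\pm g)$$
such that $\iota(EH(\xi))$ lies in the Spin$^c$ structure of
$\bar\xi$ and in Maslov grading $\pm2g-d_3(\bar\xi)$.
\end{prop}
\begin{proof}
Give $E$ two meridional sutures, so that $SFH(-E)=\HFK(-Y,K)$. The
surface $F$ is good. Let $\iota$ be its gluing map, whose image lies
in an extremal Alexander grading \cite{J1}, and let $\xi_E$ be the
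glued contact structure.

The boundary-parallel dividing arc on $F$ gives a bypass along
$\partial E$ \cite[Proposition~3.18]{Honda}. Thus a neighborhood of
$F\cup\partial E$ contains a collar of $\partial E$ which is a basic
slice with integral inner slope. Replace this collar by the standard
neighborhood of a Legendrian knot. We get $\bar\xi$ and a Legendrian
representative $L$ of $K$.

Stipsicz and V\'ertesi \cite{SV} show that attaching such a basic
slice to the complement of $L$ gives a contact structure whose
invariant is the Legendrian invariant $\widehat{\mathfrak L}(L)$. The
orientation of $L$ is determined by the sign of the slice. So
$EH(\xi_E)=\widehat{\mathfrak L}(L)$. By \cite[Theorem~4.7]{OSt}, the
Maslov grading of $\widehat{\mathfrak L}(L)$ is twice its Alexander
grading minus $d_3(\bar\xi)$.
\end{proof}

\section{Gradings in the topmost term}

We first bound the range of gradings in the topmost term. We then
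describe a way to find two classes whose gradings are far apart.

\subsection{Vanishing in the ambient manifold}

The next proposition is a graded analogue of the isomorphism between
topmost terms used in \cite{NiSphere}.

\begin{prop}\label{prop:Window}
There are intervals $J_{\mathfrak s}$ of length $w(Y)+d+1$, one for
each $\mathfrak s\in\mathrm{Spin}^c(Y)$, such that
$$\sum_{\mathfrak s}\ \sum_{n\notin J_{\mathfrak s}}
\dim\HFK_n(Y,K,\mathfrak s,g)\ \le\
\dim HF^+(Y_0(K),[\widehat F],g-1).$$
\end{prop}
\begin{proof}
Fix $\mathfrak s$ and let $C=CFK^\infty(Y,K,\mathfrak s)$. Put
$$A=H_*(C\{i\ge0\text{ or }j\ge g-1\}),\qquad
B=H_*(C\{i\ge0\})=HF^+(Y,\mathfrak s).$$
Let $v,h\co A\to B$ be the vertical and horizontal maps. They have
degrees $0$ and $-d$. By the zero surgery formula
\cite[Section~4.8]{OSzInt}, \cite[Theorem~3.1]{NiG}, the summand of
$HF^+(Y_0(K),[\widehat F],g-1)$ corresponding to $\mathfrak s$ is the
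homology of the mapping cone of $v+h$. So its dimension is at least
$\dim\ker(v+h)$.

The group $T=H_*(C\{i<0\text{ and }j\ge g-1\})$ is
$\HFK(Y,K,\mathfrak s,g)$ with a shift of grading, and there is an
exact sequence
$$A_{n+1}\stackrel{v}{\longrightarrow}B_{n+1}\longrightarrow T_n
\longrightarrow A_n\stackrel{v}{\longrightarrow}B_n.$$
Let $A'\subset A$ and $B'\subset B$ be the images of $H_*(C)$. Then
$v(A')=B'$ and $h(A')\subset B'$. Gradings in $B$ are bounded below
and $d>0$. By induction on $m$, every element of $B'_m$ is therefore
$(v+h)(t)$ for some $t\in A'$ whose terms have grading at most $m$.

Suppose $B/B'=\HFr(Y,\mathfrak s)$ is supported in $[r,r+w(Y)]$, and
let
$$n\notin[r-1,\ r+w(Y)+d].$$
Then $B_{n+1}=B'_{n+1}$, so $T_n\cong\ker(v|A_n)$. Also
$B_{n-d}=B'_{n-d}$. Hence for $x\in\ker(v|A_n)$ we have
$h(x)=(v+h)(t)$, where the terms of $t$ have grading less than $n$.
So $x$ is the leading term of the element $x-t$ of $\ker(v+h)$. It
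follows that the sum of $\dim T_n$ over these $n$ is at most
$\dim\ker(v+h)$.
\end{proof}

By the symmetry of knot Floer homology, the same holds in Alexander
grading $-g$. We will apply the proposition to $-Y$, which has the
same width as $Y$.

\subsection{Marked sutures}

We keep track of the sutures that come from $K$.

\begin{defn}
Mark the suture $\gamma$ of $M$ and give it {\it weight} $1$. A {\it
descendant} of $M$ is obtained by finitely many of the following
moves.

\noindent(D1) Perform a taut decomposition along a surface as in
Lemma~\ref{lem:Good} that meets the marked sutures only in circles,
and keep one component. Every piece of a marked suture is marked,
with the same weight.

\noindent(D2) Decompose along a product disk joining two different
marked sutures. Mark the resulting suture, with the sum of the two
weights.

\noindent(D3) Unmark a suture.
\end{defn}

For a descendant $N$, let $\widehat N$ be the sutured manifold
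obtained by attaching a $2$--handle along each marked suture. The
surfaces $R$ and $S$ are capped off to $\widehat R$ and $\widehat S$.
Thus $\widehat M$ is $Y_0(K)$ cut open along $\widehat F$. We say $N$
is {\it degenerate} if $\widehat N$ is not the connected sum of a
taut sutured manifold and a closed manifold.

On each discarded component choose a contact structure with nonzero
invariant. By Theorem~\ref{thm:HKM} and Proposition~\ref{prop:LOSS},
contact structures on $N$ then extend to $M$ and to $Y$, and we get
an injection
$$\iota_N\co SFH(-N)\to\HFK(-Y,K,\pm g).$$
Up to a homotopy outside $N$, the Reeb field on $M$ is a vector field
$v$ that is positively transverse to all the decomposing surfaces and
standard on the boundary at every stage.

Let $c$ be a null-homologous oriented curve in $M$, nowhere tangent
to $v$. Let $\rho(c)$ be the Euler number of $TM/v$ over a surface
bounded by $c$, relative to the tangent field of $c$. This is well
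defined because $H_2(M)=0$. If a surface $P$ is positively transverse
to $v$, then $\rho(\partial P)=\chi(P)$.

\begin{lem}\label{lem:Marks}
Let $N$ be a descendant.

{\rm(a)} The core $c$ of a marked suture of weight $q$ is
null-homologous in $M$, and $\rho(c)=-qd-1$.

{\rm(b)} No component of $\widehat R$ is a sphere.

{\rm(c)} Suppose $N$ is degenerate, $S$ is as in {\rm(D1)}, and no
curve of $\partial S\cap R$ bounds a disk in $\widehat R$. Then some
component of $N'$ is degenerate.
\end{lem}
\begin{proof}
(a) For $\gamma$ we have $\rho=\chi(F)=-d-1$. Parallel circles in a
suture have the same $\rho$. In (D2), the old cores $c_1,c_2$ and the
new core $c$ are parallel to the boundary of a pair of pants in
$R_+$. So $[c]=[c_1]+[c_2]$ and $\rho(c_1)+\rho(c_2)-\rho(c)=-1$. The
claim follows by induction.

(b) Such a sphere comes from a planar component of $R$ whose $n$
boundary curves are all marked. By (a) we would have $2-n\le-n$.

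(c) Otherwise $\widehat{N'}$ becomes taut when some punctured closed
manifolds in its interior are replaced by balls. Make the same
replacement in $\widehat N$, and apply Theorem~\ref{thm:Sch}(b) to
$\widehat S$.
\end{proof}

\subsection{A solid torus with four sutures}

Let $X$ be a solid torus with four longitudinal sutures. Decomposing
along a meridian disk, with either orientation, gives a ball with one
suture. Let $\xi_+$ and $\xi_-$ be the two contact structures on $X$
obtained by gluing back the tight ball. Their invariants are nonzero.

\begin{prop}\label{prop:Gap}
Suppose $X$ is a descendant of $M$ and has a marked suture of weight
$q$. Then the classes $\iota_X(EH(\xi_\pm))$ lie in the same Spin$^c$
structure of $Y$, and their Maslov gradings differ by $qd+1$.
\end{prop}
\begin{proof}
Write $X=D^2\times S^1$, with $\partial_\theta$ parallel to the
oriented core $c$ of the marked suture, and let $c_0$ be the core of
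$X$. Let $u$ be an $S^1$--invariant vector field tangent to the
disks, standard on $\partial X$, with a single saddle zero at the
center of each disk. Let $f\ge0$ vanish exactly on $\partial X$. The
Reeb field of $\xi_\pm$ is homotopic rel boundary to
$$v_\pm=u\pm f\partial_\theta,$$
since both are positively transverse to the oriented disk and become
product flows when $X$ is cut along it. Extend $v_+$ and $v_-$ over
$Y$ by the same vector field, transverse to $\bar\xi_\pm$. Their
Spin$^c$ structures differ by $\pm[c_0]=0$. By
Proposition~\ref{prop:LOSS} it remains to compare their $d_3$
invariants, which we do by the Pontryagin construction.

Choose a trivialization of $TY$ whose third vector $Z$ is
$\partial_\theta$ on $X$. For a generic vector field $v$, the image
of $Z$ in $TY/v$ vanishes along two links, where $v$ is a positive or
a negative multiple of $Z$. Orient both as zero sets. Their linking
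number $H(v)$ is a homotopy invariant. Vector fields in one Spin$^c$
structure differ by the action of $\pi_3(S^2)$, whose generator
changes each of $H$ and $d_3$ by $\pm1$. So
$$|d_3(v_+)-d_3(v_-)|=|H(v_+)-H(v_-)|.$$

Let $L$ and $L'$ be the parts of the two links outside $X$. On a
disk, $v_+$ covers the northern hemisphere with degree $-1$, and
$v_-$ covers the southern hemisphere with degree $1$. The links for
$v_+$ are therefore $L-c_0$ and $L'$, and those for $v_-$ are $L$ and
$L'+c_0$. Hence
$$H(v_-)-H(v_+)=\mathrm{lk}(c_0,L+L')=\mathrm{lk}(c,L+L').$$
Since $Z$ is tangent to $c$, the value of $\rho(c)$ for $v_\pm$ is
$\mathrm{lk}(c,L+L'\mp c_0)$. Both values are $-qd-1$ by
Lemma~\ref{lem:Marks}(a). Averaging them gives
$\mathrm{lk}(c,L+L')=-qd-1$.
\end{proof}

\section{Singular surfaces}

This section gives a criterion for $F$ to be $\pi_1$--injective in
$Y$. It does not use Floer homology.

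A {\it singular surface} in a sutured manifold $N$ is a map
$(Q,\partial Q)\to(N,\partial N)$ of a compact connected oriented
surface, such that $\partial Q$ meets the sutures in finitely many
spanning arcs. If there are $n$ such arcs, its {\it index} is
$$I(Q)=n-2\chi(Q).$$
The index is even. It is negative only for a sphere or for a disk
with $n=0$.

Fix a suture $\alpha$. The arcs of $\partial Q$ that cross $\alpha$
are called {\it passes}, and their number is $V(Q)$. A pass goes up
or down according to the orientation of $\partial Q$. Call $Q$ {\it
efficient} if no embedded arc in $Q$ joining two passes of opposite
directions is homotopic in $N$, rel endpoints, into $\alpha$.

\begin{defn}
The suture $\alpha$ is {\it long} if $I(Q)\ge2V(Q)$ for every
efficient singular surface with $V(Q)>0$.
\end{defn}

\begin{prop}\label{prop:LongInj}
If $\gamma$ is long in $M$, then $\pi_1(F)\to\pi_1(Y)$ is injective.
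\end{prop}
\begin{proof}
Suppose not. Consider singular disks in $Y$, transverse to $K$ and
$F$, that are bounded by a push-off of an essential loop in $F$.
Choose one that minimizes the number $V$ of intersections with $K$,
and then the number of circles in the preimage of $F$.

There are no such circles. An innermost one that is essential in $F$
bounds a simpler disk of the same kind, and one that is inessential
can be removed. As $F$ is incompressible in $E$, it follows that
$V>0$.

The preimage of $F$ thus consists of $V/2$ arcs pairing the
intersection points. Remove the $V$ meridian disks and cut along
these arcs. We get a singular surface $Q$ in $M$ with $V$ passes and
$\chi(Q)=1-V/2$, so $I(Q)=2V-2$.

Hence $Q$ is not efficient. Take an arc that shows this, and a
regular neighborhood of its union with the two meridian disks at its
ends. The boundary of this neighborhood is homotopic in $E$ to a
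commutator in $\pi_1(\partial E)$, so it is null-homotopic in $E$. We
can therefore decrease $V$ by two, a contradiction.
\end{proof}

\begin{lem}\label{lem:Examples}
Let $N$ be a solid torus with four longitudinal sutures, or the
exterior of a nontrivial knot in $S^3$ with two meridional sutures.
Then each suture $\alpha$ of $N$ is long.
\end{lem}
\begin{proof}
Let $Q$ be efficient, with $V>0$ passes. Since $\partial N-\alpha$ is
an annulus, consecutive passes on $\partial Q$ have the same
direction. So each suture is crossed at least $V$ times. In the first
case $I(Q)\ge4V-2\ge2V$. In the second case $Q$ is not a disk,
because $\partial N$ is incompressible, and again $I(Q)\ge2V$.
\end{proof}

\begin{lem}\label{lem:Transfer}
Let $N$ be taut. Let $S\subset N$ be an oriented incompressible
surface without closed components, which meets a suture $\alpha$ in
$k\ge0$ core circles.

{\rm(a)} Suppose $S$ is a decomposing surface and $N'$ is taut. If
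one of the $k+1$ pieces of $\alpha$ is long in $N'$, then $\alpha$ is
long in $N$.

{\rm(b)} Suppose $S$ satisfies the conditions on a decomposing
surface, except that $k\ge1$ and all $k$ circles are oriented
opposite to $\alpha$. Form $N'$ as usual, but count the top and
bottom pieces of $\alpha$ as parts of $R'_+$ and $R'_-$. If $R'_\pm$
are incompressible in $N'$, then $\alpha$ is long in $N$.
\end{lem}
\begin{proof}
Suppose there is an efficient $Q$ with $V(Q)>0$ and $I(Q)<2V(Q)$.
Choose one, transverse to $S$, that minimizes the number of points of
$\partial Q$ mapping to $S$, and then the number of circles in the
preimage of $S$. We may assume that each arc of $\partial Q$ in a
suture meets every circle of $\partial S$ in that suture once, and
misses the arcs of $\partial S$. Since $S$ is $\pi_1$--injective, no
circle in its preimage bounds a disk in $Q$.

Cut $Q$ along the preimage of $S$ into singular surfaces $Q_j$ in
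$N'$. Cutting along an arc raises $\chi$ by one, and each endpoint of
the arc adds one crossing of the sutures. In case (b) the first and
last segments of each pass no longer count as crossings. So
\begin{equation}\label{eq:Index}
\sum_jI(Q_j)=\begin{cases}I(Q)&\text{in case (a),}\\
I(Q)-2V(Q)&\text{in case (b).}\end{cases}
\end{equation}

We claim that $I(Q_j)\ge0$ for all $j$. Otherwise some $Q_j$ is a
disk with boundary in, say, $R'_+$, and $\partial Q_j$ is
null-homotopic in $R'_+$. Let $\mathcal C\subset R'_+$ be the
$1$--manifold along which $R'_+$ is assembled from pieces of $R_+$, a
copy of $S$ and, in case (b), the top piece of $\alpha$. The loop
$\partial Q_j$ meets $\mathcal C$. The lifts of $\mathcal C$ to the
universal cover are dual to a tree. Hence some subarc $e$ of
$\partial Q_j$, between consecutive points on $\mathcal C$, is
homotopic rel endpoints into $\mathcal C$. There are three
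possibilities.

If the ends of $e$ lie on $\alpha$, then $e$ joins two passes of
opposite directions. This contradicts efficiency.

If $e$ is an arc of $\partial Q$ in $R_+$ with ends on $\partial S$,
a homotopy of $\partial Q$ removes two intersections with $S$. This
contradicts minimality.

Otherwise $e$ is an arc in the preimage of $S$ which is homotopic
into $\partial S\cap R_+$. Boundary-compress $Q$ along $e$. This
removes two intersections of $\partial Q$ with $S$, keeps all the
passes, and lowers the total index by two. The resulting components
are efficient. There are at most two of them, and each has index at
least $-2$. So one of them has $V>0$ and $I<2V$, again contradicting
minimality. This proves the claim.

In case (b), the claim and (\ref{eq:Index}) give $I(Q)\ge2V(Q)$. In
case (a), let $\alpha'$ be the long piece of $\alpha$. Each $Q_j$ is
efficient with respect to $\alpha'$, and together they have $V(Q)$
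passes across $\alpha'$. So again $I(Q)\ge2V(Q)$, a contradiction.
\end{proof}

A marked suture of weight one is a piece of $\gamma$ that has never
been involved in a move (D2). Repeated use of
Lemma~\ref{lem:Transfer}(a) gives the following.

\begin{cor}\label{cor:WeightOne}
If a descendant has a long marked suture of weight one, then $\gamma$
is long in $M$.
\end{cor}

\section{Property G1}

The main step is to find the solid torus of
Proposition~\ref{prop:Gap}.

\begin{prop}\label{prop:Torus}
Every degenerate descendant can be transformed, by the moves
{\rm(D1)--(D3)}, into a solid torus with four longitudinal sutures,
one of which is marked.
\end{prop}
\begin{proof}
Among the degenerate manifolds that can be reached, choose $N$ to
minimize
$$\big(\dim SFH(N),\ \text{number of marked sutures},\ a(N)\big)$$
lexicographically. No move increases the first entry. Since $N$ is
taut, it has a marked suture. By Lemma~\ref{lem:Marks}(b), it is not
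a product.

\vspace{3pt}\noindent{\it Step 1: $N$ is horizontally prime.}
Otherwise a horizontal surface splits $N$ into two non-products. By
Theorem~\ref{thm:Juhasz}, every component of $N'$ has smaller sutured
Floer homology than $N$. One of them is degenerate by
Lemma~\ref{lem:Marks}(c), which contradicts minimality.

It follows that if an incompressible product annulus $A$ separates
$N$ into $U_1$ and $U_2$, then $U_1$ or $U_2$ is a product. To see
this, consider the horizontal surface obtained by pushing
$(R_-\cap U_1)\cup A\cup(R_+\cap U_2)$ into the interior.

\vspace{3pt}\noindent{\it Step 2: $N$ is reduced.}
Let $A$ be an essential product annulus. If $A$ cuts off a product
over a surface of positive genus, replace it by a non-separating
vertical annulus in that product. Decompose along $A$.

Suppose first that $A$ is bad. The piece without sutures is then not
a product, so the other piece is. Hence $\widehat{N'}$ is taut. If
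$A$ is not bad, the decomposition is a move (D1) that lowers $a(N)$.
So in either case no component of $N'$ is degenerate.

By the proof of Lemma~\ref{lem:Marks}(c), a curve of $\partial A$
bounds a disk in $\widehat R$. A connected taut sutured manifold with
a disk component of $R$ is $D^2\times I$. So $A$ cuts off a piece $U$
whose other sutures are all marked, and $\widehat U$ is the connected
sum of $D^2\times I$ and a closed manifold. The other side of $A$ is
not a product, as $N$ is degenerate and $\widehat R$ contains no
sphere. By Step~1, $U$ is a product over a planar surface. Since $A$
is essential, $U$ contains at least two marked sutures. Join two of
them by a product disk. The move (D2) does not change $\widehat N$,
and it lowers the number of marked sutures, a contradiction.

\vspace{3pt}\noindent{\it Step 3: $\partial\widehat N$ is a union of
spheres.}
It suffices to show that $H^1(\widehat N)=0$. A nonzero class in this
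group is a nonzero class $\varphi\in H^1(N)$ that vanishes on the
marked sutures. Let $S$ be a dual conditioned surface given by
Theorem~\ref{thm:Sch}(a). It meets the marked sutures only in
circles, and no curve of $\partial S\cap R$ bounds a disk in
$\widehat R$. So a component of $N'$ is degenerate. By
Theorem~\ref{thm:Juhasz}(c), $\varphi$ is not constant on the support
of $SFH(N)$. Hence $\dim SFH(N')<\dim SFH(N)$, a contradiction.

\vspace{3pt}\noindent{\it Step 4: $N$ is the required solid torus.}
Let $D$ be a disk component of $\widehat R$. We claim that $D$ meets
every $2$--handle. If not, attach only the handles that $D$ meets.
The result has a disk component of $R$ and at least two sutures. So
$N$ remains degenerate when the other sutures are unmarked, contrary
to minimality.

Thus each of $\widehat R_+$ and $\widehat R_-$ has at most one disk
component. By Lemma~\ref{lem:Marks}(b), every sphere in
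$\partial\widehat N$ carries a suture, and so contains at least two
disk components. It follows that $\partial\widehat N$ is one sphere,
with an odd number of parallel sutures lying between two disks
$D_\pm\subset\widehat R_\pm$. There are at least three of these
sutures, because $N$ is degenerate.

Take an annulus in $\partial N$ that contains all these sutures and
has one boundary curve in each of $D_\pm$. Push its interior into
$N$. We get an incompressible product annulus that cuts off a solid
torus with at least four longitudinal sutures. By Step~2 it is
parallel to a suture, necessarily on the other side. So $N$ is this
solid torus, and it has one marked suture. If it had six or more
sutures, an annulus cutting off three of them would be essential.
\end{proof}

\begin{cor}\label{cor:Dichotomy}
Let $N$ be a degenerate descendant, and suppose that $\gamma$ is not
long in $M$. Then $N$ has two contact structures whose invariants
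have nonzero images under $\iota_N$, lying in the same Spin$^c$
structure of $Y$, with gradings at least $2d+1$ apart.
\end{cor}
\begin{proof}
Let $q$ be the weight of the marked suture in
Proposition~\ref{prop:Torus}. By Lemma~\ref{lem:Examples} and
Corollary~\ref{cor:WeightOne}, $q\ge2$. Now apply
Proposition~\ref{prop:Gap}.
\end{proof}

\begin{thm}\label{thm:G1}
If $d>w(Y)$ and $\widehat F$ is not Thurston norm minimizing, then
$\gamma$ is long in $M$.
\end{thm}
\begin{proof}
If $\widehat M$ were taut up to a closed summand, $\widehat F$ would
be norm minimizing \cite[Lemma~3.5]{G1}. So $M$ is degenerate. By the
adjunction inequality, $HF^+(-Y_0(K),[\widehat F],g-1)=0$. By
Proposition~\ref{prop:Window}, each $\HFK(-Y,K,\mathfrak s,\pm g)$ is
then supported in an interval of length $w(Y)+d+1<2d+1$. The result
follows from Corollary~\ref{cor:Dichotomy}.
\end{proof}

\section{Property G2}

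When $Y_0(K)$ fibers, Proposition~\ref{prop:Window} allows one
exceptional generator, so we will need two independent pairs of
classes. In the next two lemmas, $N$ is a descendant with a single
marked suture $\alpha$, such that $N$ is not a product but
$\widehat N$ is a product $P\times I$.

For each nonzero $\varphi\in H^1(P)\subset H^1(N)$, choose a dual
conditioned surface $S_\varphi$ that gives a taut manifold
$N_\varphi$. If $P$ is closed, we choose it so that each of
$\partial S_\varphi\cap R_\pm$ consists of parallel curves
\cite[Lemma~0.7]{G2}. The components of $N_\varphi$ are descendants.
Since $P\times I$ embeds in $S^3$, either one of them is degenerate
or $\widehat{N_\varphi}$ is taut.

A Spin$^c$ structure on $N$ extends over the $2$--handle by the
vertical vector field of the handle. Comparing the extension with the
vertical vector field of $P\times I$, we get a point of
$H_1(P;\mathbb R)$. Let $\mathcal P$ be the convex hull of the points
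that come from the support of $SFH(N)$.

\begin{lem}\label{lem:Origin}
If $\widehat{N_\varphi}$ is taut, then the minimum of $\varphi$ on
$\mathcal P$ is zero.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:Juhasz}(b), the minimum is attained at a Spin$^c$
structure that is outer for $S_\varphi$. Its extension is outer for
$\widehat S_\varphi$. The class $\varphi$ takes the same value on any
two such outer structures. So it suffices to find one that gives the
origin of $H_1(P;\mathbb R)$.

If $P$ has boundary, then $\widehat S_\varphi$ is a conditioned
surface in $P\times I$. Since $SFH(\widehat{N_\varphi})\ne0$, the
vertical structure is outer, by Theorem~\ref{thm:Juhasz}(b).

If $P$ is closed, extend $\widehat S_\varphi$ to a sutured hierarchy.
Gabai's construction \cite{G1} gives a taut foliation of $P\times I$
whose Spin$^c$ structure is outer. Glue it up to a taut foliation of
$P\times S^1$. By Thurston's inequality \cite{Th}, its Euler class
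vanishes on all vertical tori. So its Spin$^c$ structure gives the
origin.
\end{proof}

\begin{lem}\label{lem:Annulus}
Suppose $P$ is an annulus, and $\widehat{N_\varphi}$ is taut for a
generator $\varphi$ of $H^1(P)$. Then $\alpha$ is long in $N$.
\end{lem}
\begin{proof}
The surfaces $R_\pm$ are pairs of pants, so they contain no closed
curve of $\partial S_\varphi$. Thus $\partial\widehat S_\varphi$ is a
single curve that crosses each of the two unmarked sutures once. By
Theorem~\ref{thm:Sch}(b), $\widehat S_\varphi$ is incompressible, so
it is a meridian disk of the solid torus $\widehat N$. It meets the
cocore $\beta$ of the $2$--handle always with the same sign.

Among the meridian disks that cross each unmarked suture once and
meet $\beta$ with a single sign, choose one with the least number $k$
of intersections. Let $S$ be its intersection with $N$. A closed
surface in $\widehat N$ has intersection number zero with $\beta$.
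Therefore $S$ is incompressible.

If $k=0$, then $S$ is a product disk. The manifold $N'$ is the
exterior of a knot in $S^3$ with two meridional sutures, and the knot
is nontrivial because $N$ is not a product. Now use
Lemmas~\ref{lem:Examples} and \ref{lem:Transfer}(a).

If $k\ge1$, orient $S$ as in Lemma~\ref{lem:Transfer}(b). Each of
$R'_\pm$ has genus one. Its boundary consists of $k-1$ cores of
$\alpha$, all oriented alike, and a meridian of $\widehat N$ that
crosses each unmarked suture once. Suppose it compresses. After the
compression, a component not containing the meridian caps off to a
closed surface in $\widehat N$, so it contains none of the cores. The
compressing curve is essential, so the component containing the
meridian is planar. This contradicts the minimality of $k$. Hence
$R'_\pm$ are incompressible, and Lemma~\ref{lem:Transfer}(b) applies.
\end{proof}

\begin{thm}\label{thm:G2}
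Suppose that $d>w(Y)$, that $\widehat F$ is a fiber of a fibration of
$Y_0(K)$, and that $K$ is not fibered. Then $\gamma$ is long in $M$.
\end{thm}
\begin{proof}
Suppose $\gamma$ is not long. Consider the descendants $N$ with a
single marked suture $\alpha$, of weight one, such that $N$ is not a
product and $\widehat N=P\times I$ with $b_1(P)>0$. The manifold $M$
is one of them. Choose $N$ to minimize $(\dim SFH(N),a(N))$. By
Corollary~\ref{cor:WeightOne}, $\alpha$ is not long.

A horizontal surface in $N$ caps off to a surface that is homologous
to $P$ and has the same Euler characteristic, and so is parallel to
$P$. Both sides therefore fill to products. By minimality and
Theorem~\ref{thm:Juhasz}, $N$ is horizontally prime.

Suppose $A$ is an essential product annulus in $N$. If one curve of
$\partial A$ bounds a disk in $\widehat R$, then so does the other.
In that case $A$ cuts off the exterior of a nontrivial knot in $S^3$
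with two meridional sutures, one of which is $\alpha$. Then $\alpha$
is long by Lemmas~\ref{lem:Examples} and \ref{lem:Transfer}(a), a
contradiction. So $A$ is vertical in $P\times I$, over an essential
curve. If $A$ is bad, it cuts off a product of positive genus, and we
replace it by a non-separating vertical annulus there. Now the
component of $N'$ that contains $\alpha$ contradicts minimality.
Hence $N$ is reduced.

By Theorem~\ref{thm:Juhasz}(c), the polytope $\mathcal P$ has
dimension $b_1(P)$. We claim that there are classes
$\varphi,\psi\in H^1(P)$, minimized on disjoint faces of
$\mathcal P$, such that both $N_\varphi$ and $N_\psi$ have degenerate
components. If $b_1(P)=1$, take the two generators and use
Lemma~\ref{lem:Annulus}. If $b_1(P)\ge2$, then $\mathcal P$ has two
vertices other than the origin. Choose $\varphi$ and $\psi$ to have
unique, nonzero minima at these vertices, and use
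Lemma~\ref{lem:Origin}.

Apply Corollary~\ref{cor:Dichotomy} to the two degenerate components.
Each gives a pair of classes in $\HFK(-Y,K,\pm g)$ with gradings at
least $2d+1$ apart. Since $2d+1>w(Y)+d+1$, one member of each pair
lies outside the corresponding interval $J_{\mathfrak s}$ of
Proposition~\ref{prop:Window}. These two members are the images under
$\iota_N$ of nonzero classes whose Spin$^c$ structures are outer for
$S_\varphi$ and for $S_\psi$ respectively. Those Spin$^c$ structures
are different, so the two members are linearly independent.

Proposition~\ref{prop:Window} now gives
$\dim HF^+(-Y_0(K),[\widehat F],g-1)\ge2$. But this dimension is one
for a surface bundle with fiber of genus $g\ge2$
\cite[Theorem~5.2]{OSzSymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Inj}]
The hypothesis implies $g\ge2$. If (G1) fails, then $\widehat F$ is
not norm minimizing, and Theorem~\ref{thm:G1} applies. If (G1) holds
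and (G2) fails, then $\widehat F$ is a norm minimizing surface in the
class of a fiber. So it is a fiber, and Theorem~\ref{thm:G2} applies.
In both cases we conclude by Proposition~\ref{prop:LongInj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write $Y=Y'\#Y''$, where $K\subset Y'$ and $Y'-K$ is irreducible.
Then $K$ is null-homotopic in $Y'$ and has the same genus there. By
the K\"unneth formula, $w(Y')\le w(Y)$. The curve $\partial F$ is
essential in $F$, so $F$ is not $\pi_1$--injective in $Y'$. By
Theorem~\ref{thm:Inj}, $K$ has Property G in $Y'$.

We have $Y_0(K)=Y'_0(K)\#Y''$, so (G1) holds in $Y$. If $Y_0(K)$
fibers, then it is irreducible. Hence $Y''=S^3$, and (G2) holds in
$Y$ too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Thin}]
The claim is clear for the unknot. For genus one it is
\cite[Corollary~1.2]{NiR}. For $g\ge2$ we have $2g-2>w(Y)$, and
Theorem~\ref{thm:Main} applies.
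\end{proof}

\begin{thebibliography}{99}

\bibitem{AiNi} Y. Ai and Y. Ni, {\it Two applications of twisted
Floer homology}, Int. Math. Res. Not. (2009), 3726--3746.

\bibitem{AK} S. Akbulut and R. Kirby, {\it Mazur manifolds}, Michigan
Math. J. 26 (1979), 259--284.

\bibitem{CGHH} V. Colin, P. Ghiggini, K. Honda and M. Hutchings, {\it
Sutures and contact homology I}, Geom. Topol. 15 (2011), 1749--1842.

\bibitem{CH} V. Colin and K. Honda, {\it Constructions
contr\^ol\'ees de champs de Reeb et applications}, Geom. Topol. 9
(2005), 2193--2226.

\bibitem{DR} C. Delman and R. Roberts, {\it Persistently foliar
composite knots}, Algebr. Geom. Topol. 21 (2021), 2761--2798.

\bibitem{G1} D. Gabai, {\it Foliations and the topology of
$3$--manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{G2} D. Gabai, {\it Foliations and the topology of
$3$--manifolds II}, J. Differential Geom. 26 (1987), 461--478.

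\bibitem{G3} D. Gabai, {\it Foliations and the topology of
$3$--manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{Gh} P. Ghiggini, {\it Knot Floer homology detects genus-one
fibred knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{HL} J. Hom and T. Lidman, {\it Dehn surgery and
nonseparating two-spheres}, in Gauge theory and low-dimensional
topology, Open Book Ser. 5 (2022).

\bibitem{Honda} K. Honda, {\it On the classification of tight contact
structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{HKM1} K. Honda, W. Kazez and G. Mati\'c, {\it The contact
invariant in sutured Floer homology}, Invent. Math. 176 (2009),
637--676.

\bibitem{HKM2} K. Honda, W. Kazez and G. Mati\'c, {\it Contact
structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{J1} A. Juh\'asz, {\it Floer homology and surface
decompositions}, Geom. Topol. 12 (2008), 299--350.

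\bibitem{J2} A. Juh\'asz, {\it The sutured Floer homology polytope
and taut depth-one foliations}, Geom. Topol. 14 (2010), 1303--1354;
arXiv:0802.3415.

\bibitem{Kirby} R. Kirby (ed.), {\it Problems in low-dimensional
topology}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud.
Adv. Math. 2.2 (1997), 35--473.

\bibitem{La1} M. Lackenby, {\it Dehn surgery on knots in
$3$--manifolds}, J. Amer. Math. Soc. 10 (1997), 835--864.

\bibitem{La2} M. Lackenby, {\it The efficient certification of
knottedness and Thurston norm}, Adv. Math. 387 (2021), 107796.

\bibitem{NiFibred} Y. Ni, {\it Knot Floer homology detects fibred
knots}, Invent. Math. 170 (2007), 577--608.

\bibitem{NiSphere} Y. Ni, {\it Non-separating spheres and twisted
Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013), 1143--1159.

\bibitem{NiG} Y. Ni, {\it Property G and the $4$--genus},
arXiv:2007.03721.

\bibitem{NiR} Y. Ni, {\it Null-homotopic knots have Property R},
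arXiv:2201.10613.

\bibitem{OSt} P. Ozsv\'ath and A. Stipsicz, {\it Contact surgeries
and the transverse invariant in knot Floer homology}, J. Inst. Math.
Jussieu 9 (2010), 601--632; arXiv:0803.1252.

\bibitem{OSzAbs} P. Ozsv\'ath and Z. Szab\'o, {\it Absolutely graded
Floer homologies and intersection forms for four-manifolds with
boundary}, Adv. Math. 173 (2003), 179--261.

\bibitem{OSzAnn} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic disks
and topological invariants for closed three-manifolds}, Ann. of Math.
159 (2004), 1027--1158.

\bibitem{OSzKnot} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic disks
and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSzSymp} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic
triangle invariants and symplectic four-manifolds}, Duke Math. J. 121
(2004), 1--34.

\bibitem{OSzInt} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer
homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008),
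101--153.

\bibitem{Ras} J. Rasmussen, {\it Floer homology and knot
complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Sch} M. Scharlemann, {\it Sutured manifolds and generalized
Thurston norms}, J. Differential Geom. 29 (1989), 557--614.

\bibitem{SV} A. Stipsicz and V. V\'ertesi, {\it On invariants for
Legendrian knots}, Pacific J. Math. 239 (2009), 157--177.

\bibitem{Ta} S. Taylor, {\it Band-taut sutured manifolds}, Algebr.
Geom. Topol. 14 (2014), 157--215.

\bibitem{Th} W. Thurston, {\it A norm for the homology of
$3$--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339, 99--130.

\end{thebibliography}

\end{document}
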